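\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}
\newtheorem{problem}{Problem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cemb}{\stackrel{c}{\hookrightarrow}}
\DeclareMathOperator{\rk}{rk}
\allowdisplaybreaks

\begin{document}

\title[The Bourgain-Rosenthal-Schechtman dichotomy]{The Bourgain-Rosenthal-Schechtman dichotomy in arbitrary Haar system spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bourgain-Rosenthal-Schechtman spaces, rearrangement-invariant spaces, complemented subspaces}

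\begin{abstract}
Konstantos, Motakis, and Speckhofer proved that the Bourgain-Rosenthal-Schechtman subspaces of a separable rearrangement-invariant space $X$ either have uncountably many isomorphism types or are, in infinite dimensions, all isomorphic to $X$. They assumed the Fatou property and non-trivial Boyd indices. We remove both assumptions and decide between the alternatives: the second holds exactly when $X=L_2$ or the Haar system is equivalent to a complemented disjoint sequence in $X$. We also extend Alspach's complete classification from $L_p$ to reflexive Orlicz spaces and to the spaces $L_{p,q}$. Examples show that the second alternative occurs for non-Hilbertian spaces, that Alspach's classification can fail under the first, and that the dichotomy is false for general dyadic Hardy spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bourgain, Rosenthal, and Schechtman~\cite{BRS} built a hierarchy $(R_\alpha^p)_{\alpha<\omega_1}$ of complemented subspaces of $L_p$, $1<p<\infty$, out of disjoint and independent sums. An ordinal index showed that it has uncountably many isomorphism types when $p\ne2$. Alspach~\cite{Alspach} later found these types: for $\omega\le\alpha\le\beta$, the spaces $R_\alpha^p$ and $R_\beta^p$ are isomorphic if and only if $\beta<\alpha+\omega$. Ghawadrah~\cite{Gh} obtained uncountably many types in every non-Hilbertian reflexive Orlicz space on $[0,1]$.

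Recently, Konstantos, Motakis, and Speckhofer~\cite{KMS} studied the hierarchy over a \emph{Haar system space} $X$. Such a space is either a separable rearrangement-invariant space on $[0,1]$ or, up to an equivalent norm, the closure of the dyadic step functions in $L_\infty$. They defined subspaces $R_\alpha^Y$ of $Y$, where $Y$ is the mean-zero part $X^0$ of $X$ or the dyadic Hardy space $H_X$. Their main theorem says that if $X$ has the Fatou property and non-trivial Boyd indices, and $Y=X^0$, then exactly one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item\label{alt:a} Uncountably many of the spaces $R_\alpha^Y$, $\alpha<\omega_1$, are pairwise non-isomorphic.
\item\label{alt:b} $R_\alpha^Y\simeq Y$ whenever $\omega\le\alpha<\omega_1$.
\end{enumerate}
They asked for a property of $X$ that decides between \ref{alt:a} and \ref{alt:b}, and whether the assumption on the Boyd indices is needed \cite[Section~1 and Problem~4]{KMS}. Our main result answers both questions and also dispenses with the Fatou property.

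\begin{thmA}\label{A}
Let $X$ be any Haar system space and $Y=X^0$. Then exactly one of \ref{alt:a} and \ref{alt:b} holds. Moreover, \ref{alt:b} is equivalent to the following condition:
\begin{itemize}
\item[$(*)$] Either $X=L_2$ with an equivalent norm, or the Haar system in $X$ is equivalent to a sequence of disjointly supported functions that spans a complemented subspace of $X$.
\end{itemize}
\end{thmA}

Equivalence of the Haar system to a disjoint sequence is familiar as the exceptional case in the uniqueness theory of rearrangement-invariant structures \cite{JMST,Kalton,HK}.

Under \ref{alt:a}, we also bound the length of every isomorphism class. This produces explicit non-isomorphic families, which the index argument of \cite{KMS} does not. We write $V\cemb W$ if $V$ is isomorphic to a complemented subspace of $W$.

\begin{thmA}\label{B}
Let $X$ be a Haar system space that fails $(*)$, and let $Y=X^0$. Let $\alpha\le\beta$ range over the infinite countable ordinals.
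\begin{enumerate}[label=(\roman*)]
\item If $X$ has a trivial Boyd index, then $R_\beta^Y\cemb R_\alpha^Y$ implies $\beta<\alpha\cdot\omega$. Thus the spaces $R^Y_{\omega^\xi}$, $\xi<\omega_1$, are pairwise non-isomorphic.
\item If $X$ has non-trivial Boyd indices, then there is $\omega\le\gamma<\omega_1$ such that $R_\beta^Y\cemb R_\alpha^Y$ implies $\beta<\alpha+\gamma$. Thus the spaces $R^Y_{\gamma\cdot\xi}$, $\xi<\omega_1$, are pairwise non-isomorphic.
\end{enumerate}
Furthermore, suppose that $X\neq L_2$ is a reflexive Orlicz space, or a space $L_{p,q}$ with $1<p<\infty$ and $1\le q<\infty$, or a Haar system space with non-trivial Boyd indices in which no disjoint sequence is equivalent to the unit vector basis of $\ell_2$. Then $(*)$ fails, and
\[R_\alpha^Y\simeq R_\beta^Y\quad\Longleftrightarrow\quad\beta<\alpha+\omega.\]
\end{thmA}

The last statement contains Alspach's classification. Problem~1 of \cite{KMS} asks whether \ref{alt:b} can hold in a non-Hilbertian space, and Problem~2 asks whether \ref{alt:a} always forces Alspach's classification. The answers are yes and no, respectively. In fact, no countable $\gamma$ works in Theorem~\ref{B}(ii) for all $X$.

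\begin{thmA}\label{C}
For every $\omega\le\gamma\le\omega_1$, there is a non-Hilbertian Haar system space $X$ with the Fatou property and non-trivial Boyd indices such that $Y=X^0$ satisfies the following. If $\gamma=\omega_1$, then \ref{alt:b} holds. If $\gamma<\omega_1$, then \ref{alt:a} holds, and yet $R_\alpha^Y\simeq R_\omega^Y$ for all $\omega\le\alpha\le\gamma$.
\end{thmA}

For $Y=H_X$, the dichotomy is proved in \cite[Theorem~9.2]{KMS} under the Fatou property and a complementation assumption. Here, in contrast to Theorem~\ref{A}, some assumption is necessary.

\begin{thmA}\label{D}
There is a Haar system space $X$ such that the spaces $R_\alpha^{H_X}$, $\omega\le\alpha<\omega_1$, are isomorphic to each other but not to $H_X$.
\end{thmA}

The proof of Theorem~\ref{A} uses neither the ordinal index nor the theorem on unconditional decompositions from \cite{BRS,KMS}. When a Boyd index is trivial, we average an operator over random copies of the Haar system and obtain a martingale multiplier. A complemented embedding of a high space of the hierarchy into a low one would then make the Haar system unconditional (Section~\ref{sec:trivial}). When the indices are non-trivial, we follow the square functions of the images of the basis vectors, and those of the dual vectors. If $X\ne L_2$, Kolmogorov's zero-one law forces one of these two families to concentrate on small sets (Section~\ref{sec:conc}), which yields disjoint sequences (Section~\ref{sec:models}). Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:main}, and Theorems~\ref{C} and~\ref{D} in Sections~\ref{sec:ex} and~\ref{sec:hardy}.

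\section{Haar system spaces and tree spaces}

We fix notation and state the facts from \cite{KMS} that we use. Scalars are real.

\begin{ntt}
Let $\D^n$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-n}$, and put $\D_n=\bigcup_{k\le n}\D^k$ and $\D=\bigcup_k\D^k$. The Haar functions $h_I$ satisfy $|h_I|=\chi_I$. The Rademacher functions are $r_n=\sum_{I\in\D^n}h_I$, $n\in\N_0$, and the square function is $S(\sum a_Ih_I)=(\sum a_I^2\chi_I)^{1/2}$. We write $\langle g,f\rangle=\int gf$, and $f^*$ is the decreasing rearrangement of $|f|$.

A Haar system space $X$ is the completion of the dyadic step functions under a norm that depends only on the distribution of $|f|$ and has $\|1\|_X=1$. This is a lattice norm between $\|\cdot\|_1$ and $\|\cdot\|_\infty$. Conditional expectations with respect to finitely many dyadic step functions, or to any set of Rademacher functions, are contractions on $X$. The space $H_X$ is the completion of the span of the $h_I$ under $\|Sf\|_X$. Until Section~\ref{sec:hardy}, we put $Y=X^0=[h_I]_{I\in\D}$ and $R_\alpha=R_\alpha^Y$.
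\end{ntt}

\begin{ntt}
A \emph{tree} is a countable partially ordered set $(\T,\prec)$ in which the strict predecessors of each node $t$ form a finite chain; their number is $|t|$. Every subset $G$ of a tree is a tree. We put $G_{\succ t}=\{s\in G:s\succ t\}$, and call $G$ \emph{hereditary} if it contains the predecessors of its members. If $\T$ has no infinite chain, its \emph{order} is the countable ordinal defined recursively by $o(\T)=\sup_{t\in\T}(o(\T_{\succ t})+1)$. Otherwise $o(\T)=\infty$. The \emph{rank} of $t$ is $\rk(t)=o(\T_{\succ t})$.
\end{ntt}

We need three standard properties of the order.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $\T$ has a strictly increasing map into $\T'$, then $o(\T)\le o(\T')$. If $o(\T)\ge\rho+\sigma$, then the nodes of rank at least $\rho$ form a tree of order at least $\sigma$.
\item\label{T2} If $G,H\subset\T$ are hereditary, then $o(G\cup H)=\max\{o(G),o(H)\}$.
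\item\label{T3} If $G,H\subset\T$ have order less than $\omega^\xi$, then so does $G\cup H$.
\end{enumerate}
The first two follow by induction on the rank. For the third, the natural sum $o(G_{\succ t})\oplus o(H_{\succ t})$ is strictly decreasing on $G\cup H$ and is less than $o(G)\oplus o(H)<\omega^\xi$.

\begin{dfn}
Let $\T_0=\emptyset$. Let $\T_{\alpha+1}$ be $\T_\alpha$ with a new least element. For a limit $\alpha<\omega_1$, let $\T_\alpha$ be the union of mutually incomparable copies of $\T_\beta$, $\beta<\alpha$, called its \emph{components}. Finally, let $\T_{\omega_1}$ be the chain $\N_0$.

We label the nodes of each of these trees by distinct non-negative integers that increase along chains. Let $\A_t$ be the set of the $2^{|t|}$ atoms of $\sigma(r_s:s\prec t)$, and put $b_{t,B}=\chi_Br_t$ for $B\in\A_t$.
\end{dfn}

By induction, for countable ordinals we have $o(\T_\alpha)=\alpha$ and $(\T_\alpha)_{\succ t}\cong\T_{\rk(t)}$, and
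\begin{equation}\label{eq:top}
\{t\in\T_{\rho+\gamma}:\rk(t)\ge\rho\}\text{ is a hereditary copy of }\T_\gamma.
\end{equation}
By \cite[Propositions~6.12 and~6.15]{KMS}, we may identify $R_\alpha$ isometrically with the closed span of $\{b_{t,B}:t\in\T_\alpha,\ B\in\A_t\}$. The same functions span $R_\alpha^{H_X}$ in $H_X$. For $\alpha=\omega_1$ they are the Haar functions, so we put $R_{\omega_1}=Y$. The $b_{t,B}$ are sums over disjoint sets of Haar functions, and
\[S\Big(\sum a_{t,B}b_{t,B}\Big)^2=\sum a_{t,B}^2\chi_B.\]

\begin{prop}[{\cite[Sections~3--7]{KMS}}]\label{known}
Let $X$ be a Haar system space.
\begin{enumerate}[label=(\roman*)]
\item For $\alpha\le\beta<\omega_1$, we have $R_\alpha\cemb R_\beta$ and $R_{\alpha+1}\simeq\mathbb R\oplus R_\alpha\oplus R_\alpha$. For $\omega\le\alpha\le\omega_1$, the space $R_\alpha$ is isomorphic to its square and to its hyperplanes. The same holds in $H_X$.
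\item The Haar system is unconditional in $X$ if and only if the Boyd indices of $X$ are non-trivial, that is, lie in $(1,\infty)$. In that case $\|f\|_X\asymp\|Sf\|_X$ on $Y$, and the orthogonal projection from $X$ onto each $R_\alpha$ is bounded.
\end{enumerate}
\end{prop}

We use Pe\l czy\'nski's decomposition method in this form: if $V\cemb W\cemb V$ and both spaces are isomorphic to their squares, then $V\simeq W$.

\section{Spaces with a trivial Boyd index}\label{sec:trivial}

In this section, the Haar system is conditional in $X$. We attach to each operator on $R_\beta$ a function on $\T_\beta$, and we bound the order of the set where this function is large.

\begin{ntt}
For an operator $A$ on $R_\beta$ and $t\in\T_\beta$, put
\[\tau_t(A)=\sum_{B\in\A_t}\langle b_{t,B},Ab_{t,B}\rangle.\]
Thus $\tau_t(\mathrm{Id})=1$. Let $Y_n=[h_I]_{I\in\D_n}$, and let $\Delta_k$ be the natural projection onto $[h_I]_{I\in\D^k}$, which has norm at most $2$. Let $\kappa_n$ be the largest norm on $Y_n$ of the operators $\sum_{k\le n}\pm\Delta_k$.
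\end{ntt}

The sequence $(\kappa_n)$ is unbounded. To see this, enumerate $\D$ as $I_0,I_1,\dots$ in the usual order. Put $\tilde h_{I_l}=\chi_{\Gamma_{I_l}}r_l$, where $\Gamma_{[0,1)}=[0,1)$ and the two halves of $I$ are assigned the sets $[\tilde h_I=\pm1]$. This system has the joint distribution of the Haar system, and its members lie in the ranges of different $\Delta_l$. A bound on $(\kappa_n)$ would therefore make the Haar system unconditional.

Random blocks of the Haar system are a standard tool in factorization theory (see \cite[Section~8]{KMS}). We use them through an exact averaging identity.

\begin{lem}\label{average}
If $A$ is an operator on $R_\beta$ and $t_0\prec\dots\prec t_n$, then $\sum_{k\le n}\tau_{t_k}(A)\Delta_k$ has norm at most $\|A\|$ on $Y_n$.
\end{lem}

\begin{proof}
For signs $\theta=(\theta_{k,B})$, put $\rho_k=\sum_{B\in\A_{t_k}}\theta_{k,B}b_{t_k,B}$. The functions $\rho_0,\dots,\rho_n$ have the joint distribution of $r_0,\dots,r_n$. Substituting $\rho_k$ for $r_k$ thus defines an isometry $J\colon Y_n\to R_\beta$. For $I\in\D^k$,
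\[Jh_I=\sum_{B\in\A_{t_k},\,B\subset\Gamma_I}\theta_{k,B}b_{t_k,B},\]
where $\Gamma_I$ is the atom of $\sigma(\rho_0,\dots,\rho_{k-1})$ that corresponds to $I$. The operator $f\mapsto J^{-1}\mathbb E(AJf\mid\rho_0,\dots,\rho_n)$ has norm at most $\|A\|$. Its matrix entries are $|I|^{-1}\langle Jh_I,AJh_{I'}\rangle$.

Average over all $\theta$. If $|I|\ne|I'|$, the entry is odd in the signs of the higher level, so its mean is zero. If $I,I'\in\D^k$, averaging over the signs of level $k$ gives
\[|I|^{-1}\sum_{B\in\A_{t_k},\,B\subset\Gamma_I\cap\Gamma_{I'}}\langle b_{t_k,B},Ab_{t_k,B}\rangle.\]
This is zero for $I\ne I'$. A fixed $B\in\A_{t_k}$ lies in $\Gamma_I$ with probability $|I|$, so for $I=I'$ the mean is $\tau_{t_k}(A)$.
\end{proof}

\begin{dfn}
Let $1\le\xi<\omega_1$. A Banach space $W$ is \emph{$\xi$-small} if
\[o\big(\{t\in\T_\beta:|\tau_t(A)|>\eps\}\big)<\omega^\xi\]
for all $\beta<\omega_1$, all $\eps>0$, and all operators $A$ on $R_\beta$ that factor through $W$.
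\end{dfn}

By \ref{T3}, finite direct sums of $\xi$-small spaces are $\xi$-small.

\begin{lem}\label{step}
If $W$ has an unconditional Schauder decomposition into $\xi$-small spaces, then $W$ is $(\xi+1)$-small.
\end{lem}

\begin{proof}
Let $A=UT$, where $T\colon R_\beta\to W$ and $U\colon W\to R_\beta$. Put $A_i=UQ_iT$, where $Q_1,Q_2,\dots$ are the projections of the decomposition. There is $K$ with $\|\sum c_iA_i\|\le K\max|c_i|$ for all finite sums. For every $t$, the series $\sum_i\tau_t(A_i)$ converges absolutely to $\tau_t(A)$.

Let $G=\{t:|\tau_t(A)|>\eps\}$, and suppose that $o(G)\ge\omega^\xi\cdot(n+1)$. Given $\eta>0$, we choose $t_0\prec\dots\prec t_n$ in $G$ and integers $0=i_0<\dots<i_{n+1}$ such that
\[o(G_{\succ t_k})\ge\omega^\xi\cdot(n-k)\qquad\text{and}\qquad\sum_{i\notin(i_k,i_{k+1}]}|\tau_{t_k}(A_i)|<\eta.\]
At step $k$, by \ref{T1}, the nodes of $G_{\succ t_{k-1}}$ (of $G$, if $k=0$) that satisfy the first condition form a set of order at least $\omega^\xi$. By \ref{T3}, the nodes with $\sum_{i\le i_k}|\tau_t(A_i)|\ge\eta/2$ form a set of smaller order. Take $t_k$ in the first set and outside the second, and then take $i_{k+1}$ large.

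For signs $\sigma_0,\dots,\sigma_n$, put
\[A'=\sum_{k\le n}\frac{\sigma_k}{\tau_{t_k}(A)}\sum_{i\in(i_k,i_{k+1}]}A_i.\]
Then $\|A'\|\le K/\eps$ and $|\tau_{t_k}(A')-\sigma_k|\le2\eta/\eps$. Lemma~\ref{average} gives $\kappa_n\le(K+4(n+1)\eta)/\eps$, and hence $\kappa_n\le K/\eps$. This fails for some $n$, so $o(G)<\omega^{\xi+1}$.
\end{proof}

\begin{prop}\label{small}
If $1\le\xi<\omega_1$ and $\alpha<\omega^\xi$, then $R_\alpha$ is $\xi$-small. Consequently, if $\beta<\omega_1$ and $R_\beta\cemb R_\alpha$, then $\beta<\omega^\xi$.
\end{prop}

\begin{proof}
For $\xi=1$, the space $R_\alpha$ is finite-dimensional. It suffices to consider $Af=x^*(f)y$ with $\|x^*\|,\|y\|\le1$. Put $c_B=|x^*(b_{t,B})|$ and $d_B=|\langle b_{t,B},y\rangle|$. Then $\sum_Bc_B\le1$ and $\sum_Bd_B\le1$. Also $c_Bd_B\le\|\chi_B\|_X\int_B|y|\le|B|$, since conditional expectations are contractive. Hence
\[|\tau_t(A)|\le2^{-|t|/2}\sum_B(c_Bd_B)^{1/2}\le2^{-|t|/2},\]
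which settles this case. The limit step of the induction on $\xi$ is immediate.

Assume the statement for $\xi$, and let $\alpha<\omega^\xi\cdot n$. Divide $\T_\alpha$ into the layers
\[L_j=\{t:\omega^\xi\cdot j\le\rk(t)<\omega^\xi\cdot(j+1)\},\qquad j<n.\]
Divide each $L_j$ into the pieces $M_t=\{s\in L_j:s\succeq t\}$, where $t$ is minimal in $L_j$. For hereditary $H$, the conditional expectation given $(r_s)_{s\in H}$ acts on $R_\alpha$ as the coordinate projection onto the vectors $b_{s,B}$ with $s\in H$. A union of pieces from one layer is the difference of two nested hereditary sets. So the coordinate projection associated with any union of pieces has norm at most $2n$. The pieces thus define an unconditional decomposition of $R_\alpha$.

By \eqref{eq:top}, each $M_t$ is a copy of $\T_{\rho+1}$ for some $\rho<\omega^\xi$. Its summand is $\sum_{B\in\A_t}\chi_BR'$, where $R'$ is a distributional copy of $R_{\rho+1}$ that is independent of $\A_t$. This summand is isomorphic to a finite power of $R_{\rho+1}$, so it is $\xi$-small. Lemma~\ref{step} completes the induction.

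For the last assertion, take $A=\mathrm{Id}$ on $R_\beta$ and $\eps=1/2$.
\end{proof}

\section{Concentration of square functions}\label{sec:conc}

This section contains the main estimate for spaces with non-trivial Boyd indices. Let $\T=\T_\beta$ for some $\beta\le\omega_1$, and let $\|\cdot\|_Z$ be the norm of a Haar system space. We assume that
\begin{equation}\label{eq:delta}
\delta_k:=\min\Big\{\|\phi\|_Z:\phi=\sum_{I\in\D^k}a_I\chi_I,\ \|\phi\|_2=1\Big\}\longrightarrow0.
\end{equation}
Since $(\delta_k)$ is non-increasing, this says that $\|\cdot\|_Z$ does not dominate $\|\cdot\|_2$.

\begin{dfn}
For $\alpha<\omega_1$, let $\mathcal C_\alpha$ be the set of almost everywhere finite functions $c+\sum_{s\in\T_\alpha}\sum_{B\in\A_s}c_{s,B}\chi_B$ with non-negative coefficients. A family $w=(w_{t,B})_{t\in\T,B\in\A_t}$ in $\mathcal C_\alpha$ is \emph{$C$-dominated} if, for all finitely supported scalars,
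\[\int\Big(\sum a_{t,B}^2w_{t,B}\Big)^{1/2}\le C\Big\|\Big(\sum a_{t,B}^2\chi_B\Big)^{1/2}\Big\|_Z.\]
We put $w_t=\sum_{B\in\A_t}w_{t,B}$ and define the hereditary set
\[N_\eps(w)=\Big\{t\in\T:\int\min(w_s,1)>\eps\text{ for some }s\succeq t\Big\}.\]
If $B$ is a union of members of $\A_t$ and $\pi$ is a finitely supported probability on $\T_{\succ t}$, we put
\begin{equation}\label{eq:pi}
w(\pi,B)=\sum_s\pi(s)\sum_{B'\in\A_s,\,B'\subset B}w_{s,B'}.
\end{equation}
\end{dfn}

Note that the right side of \eqref{eq:pi} becomes $\chi_B$ if each $w_{s,B'}$ is replaced by $\chi_{B'}$.

\begin{prop}\label{conc}
Let $w$ be a $C$-dominated family in $\mathcal C_\alpha$.
\begin{enumerate}[label=(\roman*)]
\item For every $\eps>0$, we have $o(N_\eps(w))<\alpha+\omega$.
\item Suppose that $\alpha$ is a limit ordinal and $\rk(t)\ge\alpha$. Then there are finitely supported probabilities $\pi_n$ on $\T_{\succ t}$ and constants $\mu_B\ge0$ such that $w(\pi_n,B)\to\mu_B$ almost everywhere for each $B\in\A_t$, and $\sum_B\mu_B\le C^2\delta_{|t|}^2$.
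\end{enumerate}
\end{prop}

\begin{proof}
Suppose that numbers $\mu_B\ge0$, $B\in\A_t$, satisfy
\begin{equation}\label{eq:mu}
\sum_Ba_B^2\mu_B\le C^2\Big\|\sum_Ba_B\chi_B\Big\|_Z^2\qquad\text{for all scalars }a_B.
\end{equation}
Averaging over all permutations of the $a_B$ gives $\sum_B\mu_B\le C^2\delta_{|t|}^2$.

We now argue by induction on $\alpha$, for all $C$ at once. For $\alpha=0$, the functions $w_{t,B}$ are constant, so $w_t\le C^2\delta_{|t|}^2$. By \eqref{eq:delta}, $N_\eps(w)$ has finite order.

Let $w$ lie in $\mathcal C_{\alpha+1}$. Fixing the value $\pm1$ of the Rademacher function at the least node of $\T_{\alpha+1}$ gives two $2C$-dominated families $w^\pm$ in a copy of $\mathcal C_\alpha$. We have $N_\eps(w)\subset N_\eps(w^+)\cup N_\eps(w^-)$, so \ref{T2} gives (i).

Let $\alpha$ be a limit ordinal. Write $w=\sum_{\rho<\alpha}w^\rho$ according to the components of $\T_\alpha$, assigning the constant term to $w^0$. Each $w^\rho$ is a $C$-dominated family in a copy of $\mathcal C_\rho$. Different $w^\rho$ depend on disjoint sets of Rademacher functions.

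\emph{Claim.} If $G\subset\T_{\succ t}$ is not contained in any hereditary subset of $\T$ of order less than $\alpha$, then the conclusion of (ii) holds with all $\pi_n$ supported in $G$.

By the induction hypothesis, $o(N_\eta(w^\rho))<\rho+\omega\le\alpha$ for all $\rho<\alpha$ and $\eta>0$. By \ref{T2}, finitely many of these sets cannot cover $G$. Enumerate the ordinals below $\alpha$ as $\rho_1,\rho_2,\dots$, and choose $s_m\in G$ with $\int\min(w_{s_m}^{\rho_i},1)\le2^{-m}$ for $i\le m$. Then $w^\rho_{s_m}\to0$ almost everywhere for each $\rho$.

By \cite[Lemma~A1.1]{DS}, any sequence $(f_m)$ of non-negative measurable functions has convex combinations $g_n\in\operatorname{conv}\{f_m:m\ge n\}$ that converge almost everywhere in $[0,\infty]$. Apply this successively to the finitely many $B\in\A_t$. We obtain probabilities $\pi_n$, each a convex combination of the point masses at $s_m$, $m\ge n$, such that $w(\pi_n,B)$ converges almost everywhere to a function $\mu_B$.

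For each $\rho$, we still have $w^\rho(\pi_n,B)\to0$ almost everywhere. Deleting finitely many of the $w^\rho$ therefore does not change $\mu_B$. By Kolmogorov's zero-one law, $\mu_B$ is constant. Domination gives
\[\int\Big(\sum_Ba_B^2w(\pi_n,B)\Big)^{1/2}\le C\Big\|\sum_Ba_B\chi_B\Big\|_Z.\]
By Fatou's lemma, the constants $\mu_B$ are finite and satisfy \eqref{eq:mu}. This proves the claim.

Taking $G=\T_{\succ t}$ gives (ii). For (i), put $N=N_\eps(w)$ and suppose that $o(N_{\succ t})\ge\alpha$. The claim applies to $G=\{s\succ t:\int\min(w_s,1)>\eps\}$, because a hereditary set that contains $G$ also contains $N_{\succ t}$. By concavity and bounded convergence,
\[\eps\le\lim_n\int\min\big(w(\pi_n,[0,1)),1\big)\le C^2\delta_{|t|}^2.\]
Choose $k$ with $C^2\delta_k^2<\eps$. Then $o(N_{\succ t})<\alpha$ whenever $|t|\ge k$, and hence $o(N)\le\alpha+k$.
\end{proof}

\section{From complemented embeddings to disjoint sequences}\label{sec:models}

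In this section, $X$ has non-trivial Boyd indices. Then $X$ is order continuous, and $X^*$ is its K\"othe dual. We also have $\|Sg\|_{X^*}\asymp\|g\|_{X^*}$ for mean-zero $g\in X^*$. For dyadic step functions this is Proposition~\ref{known}(ii), applied to their closure in $X^*$, and monotone convergence gives the general case.

We encode a complemented embedding by two families of non-negative functions. Applying Krivine's inequality to an embedding and to the adjoint of its left inverse, as we do below, is a technique taken from \cite{Kalton,KW}.

\begin{dfn}
Let $(B_i)$ be a countable family of non-empty finite unions of dyadic intervals, with repetitions allowed. A \emph{$C$-model} of $(B_i)$ is a family of non-negative functions $u_i\in X$, $v_i\in X^*$ such that $\int u_iv_i\ge|B_i|$ and, for all finitely supported scalars,
\begin{align*}
\Big\|\Big(\sum a_i^2u_i^2\Big)^{1/2}\Big\|_X&\le C\Big\|\Big(\sum a_i^2\chi_{B_i}\Big)^{1/2}\Big\|_X,\\
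\Big\|\Big(\sum a_i^2v_i^2\Big)^{1/2}\Big\|_{X^*}&\le C\Big\|\Big(\sum a_i^2\chi_{B_i}\Big)^{1/2}\Big\|_{X^*}.
\end{align*}
The model is \emph{disjoint} if the functions $u_i+v_i$ have pairwise disjoint supports. A \emph{model of $\T_\beta$} is a model of the family of supports of the $b_{t,B}$, $t\in\T_\beta$, $B\in\A_t$.
\end{dfn}

\begin{rem}\label{blocks}
Given a $C$-model of $\T_\beta$, define $u(\pi,B)$ as the square root of \eqref{eq:pi} with $w=u^2$, and define $v(\pi,B)$ likewise. For any countable family of such pairs $(\pi_i,B_i)$, the functions $u(\pi_i,B_i)$, $v(\pi_i,B_i)$ form a $C$-model of $(B_i)$. The upper estimates follow by substitution, and the lower bound on the integrals follows from the Cauchy-Schwarz inequality.
\end{rem}

\begin{lem}\label{krivine}
If $\alpha,\beta<\omega_1$ and $R_\beta\cemb R_\alpha$, then $\T_\beta$ has a model with all $u_i^2$ and $v_i^2$ in $\mathcal C_\alpha$.
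\end{lem}

\begin{proof}
Let $T\colon R_\beta\to R_\alpha$ and $U\colon R_\alpha\to R_\beta$ satisfy $UT=\mathrm{Id}$. Let $P$ be the orthogonal projection of $X$ onto $R_\alpha$, and let $V$ be the adjoint of $UP\colon X\to X$. Denote the basis vectors of $R_\beta$ by $b_i$ and their supports by $B_i$. Put $u_i=S(Tb_i)$ and $v_i=S(Vb_i)$.

Since $PT=T$ and $P^*V=V$, the Haar expansions of $Tb_i$ and $Vb_i$ are series in the basis vectors of $R_\alpha$. Thus $u_i^2,v_i^2\in\mathcal C_\alpha$. The Cauchy-Schwarz inequality gives $|B_i|=\langle Vb_i,Tb_i\rangle\le\int u_iv_i$.

Krivine's inequality \cite[Theorem~1.f.14]{LT} states that every operator $L$ between Banach lattices satisfies
\[\Big\|\Big(\sum|Lx_i|^2\Big)^{1/2}\Big\|\le K_G\|L\|\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|.\]
Regard $T$ as a map from the lattice of coefficient sequences with respect to $(b_i)$ into the lattice of Haar coefficient sequences, both normed by $\|S(\cdot)\|_X$. Taking $x_i=a_ib_i$ gives the upper estimate for $(u_i)$. The same argument for $V$, with the norm $\|S(\cdot)\|_{X^*}$, gives the estimate for $(v_i)$.
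\end{proof}

\begin{lem}\label{disjointify}
Suppose that $(u_{i,n(i)},v_{i,n(i)})_{i\ge1}$ is a $C$-model of $(B_i)$ for every choice of $n(i)\in\N$. Suppose also that, for each $i$, the sets $E_{i,n}=[u_{i,n}>|B_i|/(4C)]$ satisfy $|E_{i,n}|\to0$ as $n\to\infty$. Then $(B_i)$ has a disjoint $2C$-model. The same holds with $v_{i,n}$ in place of $u_{i,n}$ in the definition of $E_{i,n}$.
\end{lem}

\begin{proof}
Since $\|v_{i,n}\|_1\le C$, we have $\int_{E_{i,n}}u_{i,n}v_{i,n}\ge\frac34|B_i|$. Choose $n(i)$ recursively so that, dropping the second index,
\[\int_{E_i}u_jv_j\le2^{-i-1}|B_j|\qquad\text{for }j<i.\]
The sets $F_j=E_j\setminus\bigcup_{i>j}E_i$ are disjoint, and $\int_{F_j}u_jv_j\ge\frac12|B_j|$. The functions $2u_j\chi_{F_j}$, $2v_j\chi_{F_j}$ form the required model. The other case is symmetric.
\end{proof}

\begin{prop}\label{extract}
Assume that $X\ne L_2$, and let $\alpha,\gamma<\omega_1$.
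\begin{enumerate}[label=(\roman*)]
\item If $R_{\alpha+\omega+\gamma}\cemb R_\alpha$, then $\T_\gamma$ has a disjoint model.
\item If $\alpha$ is a limit ordinal and $R_{\alpha+\omega}\cemb R_\alpha$, then there is $K$ with the following property. For every $k$, there are disjoint non-negative functions $u_{I,m}\in X$, $I\in\D^k$, $m\in\N$, such that, for all finitely supported scalars,
\begin{equation}\label{eq:array}
K^{-1}\|\phi\|_X\le\Big\|\sum_{I,m}a_{I,m}u_{I,m}\Big\|_X\le K\|\phi\|_X,
\end{equation}
where $\phi=\sum_I(\sum_ma_{I,m}^2)^{1/2}\chi_I$.
\end{enumerate}
\end{prop}

\begin{proof}
If both $\|\cdot\|_X$ and $\|\cdot\|_{X^*}$ dominated $\|\cdot\|_2$ on the dyadic step functions, duality would give $X=L_2$. So one of these norms satisfies \eqref{eq:delta}. We assume that it is $\|\cdot\|_X$; otherwise exchange $u$ and $v$ when constructing the disjoint models below. In each part, take the $C$-model from Lemma~\ref{krivine}. Then $w=u^2$ is a $C$-dominated family in $\mathcal C_\alpha$.

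(i) By \eqref{eq:top}, we may identify $\T_\gamma$ with the set of nodes $t\in\T_{\alpha+\omega+\gamma}$ of rank at least $\alpha+\omega$. By Proposition~\ref{conc}(i), no set $N_\eps(w)$ contains all nodes above such a $t$. So there are $s_n\succ t$ with $w_{s_n}\to0$ in measure. Let $\pi_n$ be the point mass at $s_n$. Then $u(\pi_n,B)\to0$ in measure for all $B\in\A_t$. Now apply Remark~\ref{blocks} and Lemma~\ref{disjointify}.

(ii) Fix $k$. Choose $t\in\T_{\alpha+\omega}$ of rank $\alpha$ with $|t|\ge k$ and $C\delta_{|t|}<2^{-k}/(4C)$. Let $t'\preceq t$ satisfy $|t'|=k$, and take $\pi_n$ from Proposition~\ref{conc}(ii). For $B\in\A_{t'}$, the functions $u(\pi_n,B)$ converge almost everywhere to a constant smaller than $|B|/(4C)$. By Remark~\ref{blocks} and Lemma~\ref{disjointify}, the family that lists each member of $\A_{t'}$ infinitely often has a disjoint $2C$-model. Identify $\A_{t'}$ with $\D^k$, and write this model as $(u_{I,m},v_{I,m})$.

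The upper estimate in \eqref{eq:array} holds with $K=2C$. For the lower one, we may assume that $a_{I,m}\ge0$. By duality, there are finitely supported $c_{I,m}\ge0$ with $\|\sum_I(\sum_mc_{I,m}^2)^{1/2}\chi_I\|_{X^*}\le1$ and $\sum a_{I,m}c_{I,m}|I|=\|\phi\|_X$. Test against $\sum c_{I,m}v_{I,m}$.
\end{proof}

\begin{prop}\label{bounded}
If $\T_\gamma$ has a disjoint model for every $\gamma<\omega_1$, then the Haar system in $X$ is equivalent to a disjoint sequence with complemented span.
\end{prop}

\begin{proof}
We may assume that the models consist of dyadic step functions with rational values. Indeed, move each pair $u_i,v_i$ to its own interval, of length $|[u_i+v_i>0]|$, and rearrange both functions decreasingly there. This preserves the upper estimates and does not decrease $\int u_iv_i$. Then approximate from below by rational dyadic step functions, keeping a quarter of the integral, and multiply both functions by $2$.

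A single constant $C$ serves for uncountably many $\gamma$. Let $\mathcal S$ be the set of all such rational disjoint $C$-models of the families $(I)_{I\in\D_n}$, $n\in\N_0$, ordered by extension. This is a countable tree. For $t\in\T_\gamma$, the sets in $\A_s$, $s\preceq t$, have the same joint distribution as the intervals in $\D_{|t|}$. Restricting a model of $\T_\gamma$ to these sets defines a strictly increasing map $\T_\gamma\to\mathcal S$. Thus $o(\mathcal S)\ge\gamma$ for uncountably many $\gamma$, and $\mathcal S$ has an infinite chain. Its union is a disjoint model $(u_I,v_I)$ of $(I)_{I\in\D}$. After scaling down $v_I$, we have $\int u_Iv_I=|I|$.

The map $Th_I=u_I$ extends to an operator $T\colon Y\to X$. For finite $F\subset\D$, put $U_Ff=\sum_{I\in F}|I|^{-1}\langle v_I,f\rangle h_I$. The adjoint of $U_F$ is $g\mapsto\sum_{I\in F}|I|^{-1}\langle g,h_I\rangle v_I$. By the estimate for $(v_I)$ and unconditionality, the $U_F$ are uniformly bounded. Moreover, $U_Ff$ depends only on the restriction of $f$ to $\bigcup_{I\in F}[v_I>0]$. Since $X$ is order continuous, the $U_{\D_n}$ converge strongly to an operator $U\colon X\to Y$. Clearly $UT=\mathrm{Id}$.
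\end{proof}

In the opposite direction, we have the following.

\begin{lem}\label{intoomega}
If a disjoint sequence spans a complemented subspace $E$ of $X$, then $E\cemb R_\omega$.
\end{lem}

\begin{proof}
By a small perturbation, we may assume that the sequence consists of simple functions. Then $E$ is a complemented subspace of $[\chi_{A_n}]$ for some disjoint sets $A_n$ of positive measure. Choose basis vectors $b_n$ of $R_\omega$ from different components of $\T_\omega$, with supports $B_n$ satisfying $|B_n|\le|A_n|<2|B_n|$.

Since the upper Boyd index is finite, $L_q\subset X$ for some $q<\infty$. In such a space, the Johnson-Schechtman inequality \cite[Theorem~1]{JS} gives the following: for independent mean-zero functions whose supports have measures summing to at most $1$, the norm of the sum is equivalent to the norm of the sum of disjoint copies. Hence $(b_n)$ is equivalent to $(\chi_{A_n})$. Its span is complemented in $R_\omega$, because it is part of an unconditional basis.
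\end{proof}

\section{Proof of the main results}\label{sec:main}

We now combine the preceding three sections.

\begin{proof}[Proof of Theorem~\ref{B}(i) and (ii)]
For (i), choose $\xi$ with $\omega^\xi\le\alpha<\omega^{\xi+1}$. Then $\omega^{\xi+1}=\alpha\cdot\omega$, and Proposition~\ref{small} applies.

For (ii), since $(*)$ fails, Proposition~\ref{bounded} gives $\gamma_0<\omega_1$ such that $\T_{\gamma_0}$ has no disjoint model. Put $\gamma=\omega+\gamma_0$. If $\beta\ge\alpha+\gamma$ and $R_\beta\cemb R_\alpha$, then $R_{\alpha+\omega+\gamma_0}\cemb R_\alpha$. This contradicts Proposition~\ref{extract}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The alternatives exclude each other, and we have just shown that \ref{alt:a} holds if $(*)$ fails. Assume $(*)$. If $X=L_2$, then \ref{alt:b} is clear. Otherwise, the Haar system is equivalent to a disjoint sequence, so it is unconditional and the Boyd indices are non-trivial. Lemma~\ref{intoomega} and Proposition~\ref{known} give $Y\cemb R_\omega\cemb R_\alpha\cemb Y$ for $\omega\le\alpha<\omega_1$. The decomposition method yields \ref{alt:b}.
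\end{proof}

\begin{proof}[Proof of the last part of Theorem~\ref{B}]
All the listed spaces have non-trivial Boyd indices. By Proposition~\ref{known}(i), $R_{\alpha+1}\simeq R_\alpha$ for infinite $\alpha$. It therefore suffices to rule out the conclusion of Proposition~\ref{extract}(ii); the failure of $(*)$ then follows from Theorem~\ref{A}. So suppose that \eqref{eq:array} holds for every $k$. For $k=0$ it gives a disjoint $\ell_2$-sequence, which settles the third class of spaces.

Let $X$ be an Orlicz space with Young function $M$ and the Luxemburg norm. Put $\varphi_k=\|\chi_{[0,2^{-k})}\|_X$ and $f_{I,m}=u_{I,m}/\varphi_k$. Fix $I$ and $0<a\le1$. The sum of any $\lfloor a^{-2}\rfloor$ of the functions $af_{I,m}/K$ has norm at most $1$. The sum of any $\lceil a^{-2}\rceil$ of the functions $2Kaf_{I,m}$ has norm at least $2$. By disjointness, all but finitely many $m$ satisfy
\[\int M(af_{I,m}/K)\le2a^2\qquad\text{and}\qquad\int M(2Kaf_{I,m})\ge a^2/2.\]
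If $\sum_Ia_I^2=1$ and $m$ is large, convexity now gives $1/(4K)\le\|\sum_Ia_If_{I,m}\|_X\le2K$. By \eqref{eq:array}, $\|\sum_{I\in\D^k}a_I\chi_I\|_X\asymp\varphi_k(\sum a_I^2)^{1/2}$ uniformly in $k$. Constant coefficients show that $\varphi_k\asymp2^{-k/2}$. Hence $X=L_2$, a contradiction.

Let $X=L_{p,q}$, with the equivalent quasi-norm $\|f\|^q=\int_0^\infty|[|f|>y]|^{q/p}\,d(y^q)$. If $(f_m)$ is a bounded disjoint sequence that is also disjoint from $g$, then
\[\|g+f_m\|^q-\|f_m\|^q\longrightarrow\|g\|^q.\]
This is the Brezis-Lieb lemma \cite{BL} in $L_{q/p}(d(y^q))$, since the distribution functions add and those of $f_m$ tend to zero pointwise. So for any $I_1,\dots,I_N\in\D^k$, we can choose $m_1<\dots<m_N$ with $\|\sum_lu_{I_l,m_l}\|\asymp N^{1/q}2^{-k/p}$, uniformly in $N$ and $k$. Compare this with \eqref{eq:array}. Taking all $I_l$ equal gives $q=2$. Listing each $I\in\D^k$ once then gives $p=2$, a contradiction.
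\end{proof}

\section{Spaces with long isomorphism classes}\label{sec:ex}

We prove Theorem~\ref{C} by constructing a space $X$ in which the basis of its own subspace $R_\gamma$ is equivalent to a sequence of multiples of disjoint indicator functions. Planting a basis in a rearrangement-invariant space through a lacunary sequence of norms is an old device; it is how universal spaces are represented as function spaces in \cite{JMST} and \cite[Section~2.g]{LT}. We combine it with a self-referential norm in the spirit of \cite{FJ}. The main point is that, for countable $\gamma$, the recursion does not also produce a disjoint copy of the Haar system.

Fix $\omega\le\gamma\le\omega_1$. Enumerate the vectors $b_{t,B}$ of $\T_\gamma$ as $(b_j)_{j\ge1}$, with supports $B_j$, and put $e_j=|B_j|^{-2/3}\chi_{B_j}$. Choose $1=x_0>x_1>\dots>0$ with
\begin{equation}\label{eq:lac}
(x_j/x_{j-1})^{1/6}\le4^{-j}\min_{i\le j}|B_i|.
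\end{equation}
The functions $\psi_j(x)=x^{-1/3}\min\{x/x_j,x_j/x\}^{1/6}$ are decreasing, so $p_j(f)=\int_0^1f^*\psi_j$ defines a rearrangement-invariant norm. Allowing infinite values, define
\[\Phi f=\Big(\sum_jp_j(f)^2e_j^2\Big)^{1/2},\qquad\|f\|=\sum_{k\ge0}8^{-k}\|\Phi^kf\|_1,\]
and let $X=\{f:\|f\|<\infty\}$. The map $\Phi$ is monotone, positively homogeneous, and subadditive, and $\Phi f$ depends only on $f^*$. We ignore the constant factor needed to make $\|1\|=1$.

\begin{lem}\label{basic}
The space $X$ is a non-Hilbertian Haar system space with the Fatou property and non-trivial Boyd indices. It satisfies \eqref{eq:delta}. Moreover, $\|e_j\|\le3$ and $\|f\|\asymp\|\Phi f\|$.
\end{lem}

\begin{proof}
Put $\Lambda(f)=\int_0^1f^*(x)x^{-1/3}\,dx$. We have $\sum_j\psi_j(x)\le\frac83x^{-1/3}$ and $\Lambda(e_j)=\frac32$, so $\Lambda(\Phi f)\le4\Lambda(f)$. Hence $\|f\|_1\le\|f\|\le2\Lambda(f)$. In particular, $\|\chi_A\|\le3|A|^{2/3}$, which gives $\|e_j\|\le3$ and \eqref{eq:delta}. It also shows that $X$ is not Hilbertian, since the parallelogram law would give $\|\chi_I\|\asymp|I|^{1/2}$.

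If $0\le f_n\uparrow f$, then $\Phi^kf_n\uparrow\Phi^kf$ for every $k$. This gives the Fatou property and hence completeness. If $f_1\in X$ and $f_n\downarrow0$, dominated convergence gives $\Phi^kf_n\downarrow0$ for every $k$, and then $\|f_n\|\to0$. So $X$ is order continuous, and the dyadic step functions are dense.

We have $\|f\|=\|f\|_1+\frac18\|\Phi f\|$ and $\|f\|_1\lesssim p_1(f)\lesssim\|\Phi f\|$. Thus $\|f\|\asymp\|\Phi f\|$. Finally, $s\psi_j(sx)\le\max\{s^{1/2},s^{5/6}\}\psi_j(x)$ for $s>0$. So the dilation $f\mapsto f(\cdot/s)$ increases every $p_j(f)$, and hence $\Phi f$, by at most this factor. The Boyd indices therefore lie in $[6/5,2]$.
\end{proof}

\begin{lem}\label{plant}
The sequence $(b_j)$ in $X$ is equivalent to a disjoint sequence with complemented span.
\end{lem}

\begin{proof}
Take disjoint sets $A_j$ with $|A_j|=x_j$, and put $f_j=x_j^{-2/3}\chi_{A_j}$. Their span is complemented by the averaging projection. Integration gives $p_j(f_j)=6/5$. For $i\ne j$, by \eqref{eq:lac},
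\[p_j(f_i)\le2\min\{x_i/x_j,x_j/x_i\}^{1/6}\le2^{1-i-j}|B_i|.\]
Let $f=\sum a_jf_j$ be a finite sum, and put $y=(\sum a_j^2e_j^2)^{1/2}$. Since $|a_i||B_i|\le\|a_ie_i\|_1\le\|y\|$,
\[|a_j|\le p_j(f)\le\tfrac65|a_j|+2^{1-j}\|y\|.\]
It follows that $\|y\|\le\|\Phi f\|\le8\|y\|$. Hence $\|f\|\asymp\|y\|\asymp\|\sum a_j|B_j|^{-2/3}b_j\|$.
\end{proof}

\begin{prop}\label{nohaar}
If $\gamma<\omega_1$, then no disjoint sequence in $X$ is equivalent to the Haar system in $X$.
\end{prop}

\begin{proof}
We first note that
\begin{equation}\label{eq:weak}
\sup_n\|g_n\|<\infty,\ g_n\to0\text{ in measure}\quad\Longrightarrow\quad p_j(g_n)\to0\text{ for each }j.
\end{equation}
Indeed, for $l>j$, \eqref{eq:lac} gives $\psi_j\le4^{-l}|B_l|\psi_l$ on $(0,x_l)$. Also $|B_l|p_l(g)\le\|\Phi g\|_1\le8\|g\|$. Thus $\int_0^{x_l}g_n^*\psi_j\le8\cdot4^{-l}\|g_n\|$, while $g_n^*\to0$ uniformly on $[x_l,1]$.

Call a family $(u_I)_{I\in\D}$ of non-negative functions \emph{admissible} if $\sum_{I\in\D^n}u_I^2\to0$ in measure and, for some $C$ and all finitely supported scalars,
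\begin{equation}\label{eq:upper}
\Big\|\Big(\sum a_I^2u_I^2\Big)^{1/2}\Big\|\le C\Big\|\Big(\sum a_I^2\chi_I\Big)^{1/2}\Big\|.
\end{equation}
For a finite partition $\cP$ of $[0,1)$ into dyadic intervals, put $u_\cP=(\sum_{I\in\cP}u_I^2)^{1/2}$.

\emph{Claim.} For every $k\ge0$, every admissible family, and every $\eps>0$, there is $\cP$ with $\|\Phi^iu_\cP\|_1<\eps$ for all $0\le i<k$.

The case $k=0$ is vacuous. Assume the claim for $k$, and let $\eta>0$. Running through $\D$ in order, choose levels $n(I)$ and successive finite intervals $\sigma_I\subset\N$, and put
\begin{gather*}
u_I'=\Big(\sum_{J\in\D^{n(I)},\,J\subset I}u_J^2\Big)^{1/2},\\
y_I=\Big(\sum_{j\in\sigma_I}p_j(u_I')^2e_j^2\Big)^{1/2},\qquad z_I=\Big(\sum_{j\notin\sigma_I}p_j(u_I')^2e_j^2\Big)^{1/2}.
\end{gather*}
We can arrange that $2^{-n(I)}\le|I|$ and $\sum_I(\|u_I'\|_1+\|z_I\|)<\eta$. Indeed, by \eqref{eq:weak}, a large $n(I)$ makes $\|u_I'\|_1$ and the terms with $j<\min\sigma_I$ small. By order continuity, a large $\max\sigma_I$ then makes the tail small.

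The family $(u_I')$ satisfies \eqref{eq:upper}. Since the $\sigma_I$ are disjoint and the $p_j$ are lattice norms,
\[\Big(\sum a_I^2y_I^2\Big)^{1/2}\le\Phi\Big(\Big(\sum a_I^2(u_I')^2\Big)^{1/2}\Big).\]
So $(y_I)$ satisfies \eqref{eq:upper} with constant $8C$. Thus $w=(y_I^2)$ is a dominated family in $\mathcal C_\gamma$, indexed by the chain $\T_{\omega_1}$. By Proposition~\ref{conc}(i), each set $N_\delta(w)$, $\delta>0$, is finite. This means that $(y_I)$ is admissible.

By the induction hypothesis, there is $\cP$ with $\|\Phi^iy_\cP\|_1<\eta$ for $i<k$. The function $f=u'_\cP$ equals $u_{\cP'}$ for a refinement $\cP'$ of $\cP$, and $\|f\|_1<\eta$. Since $p_j(f)\le\sum_{I\in\cP}p_j(u_I')$, Minkowski's inequality gives $\Phi f\le y_\cP+\sum_{I\in\cP}z_I$. Hence $\|\Phi^{i+1}f\|_1\le(1+8^i)\eta$ for $i<k$. Taking $\eta$ small proves the claim.

Now suppose that a disjoint family $(u_I)$ is equivalent to $(h_I)$. We may assume that $u_I\ge0$. Then $(u_I)$ is admissible, and there is $c>0$ with $\|u_\cP\|\ge c$ for all $\cP$. By the claim, there are functions $g_m=u_{\cP_m}$ with $\|\Phi^ig_m\|_1\to0$ for each $i$. After passing to a subsequence, there are disjoint finite sets $F_m\subset\N_0$ with $\sum_{i\in F_m}8^{-i}\|\Phi^ig_m\|_1\ge c/2$. Monotonicity and \eqref{eq:upper} give
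\[cN/2\le\Big\|\Big(\sum_{m\le N}g_m^2\Big)^{1/2}\Big\|\le C\sqrt N\,\|1\|\]
for every $N$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take the space $X$ above. If $\gamma=\omega_1$, then Lemma~\ref{plant} gives $(*)$, so \ref{alt:b} holds. If $\gamma<\omega_1$, then $(*)$ fails by Lemma~\ref{basic} and Proposition~\ref{nohaar}, so \ref{alt:a} holds. In this case Lemmas~\ref{plant} and~\ref{intoomega} give $R_\gamma\cemb R_\omega$. By Proposition~\ref{known}(i) and the decomposition method, $R_\alpha\simeq R_\omega$ for $\omega\le\alpha\le\gamma$.
\end{proof}

\section{Failure of the dichotomy in a Hardy space}\label{sec:hardy}

We construct $X$ so that $R_\omega^{H_X}$ contains a complemented copy of every space with an unconditional basis, while $H_X$ has no complemented copy of $\ell_{3/2}$. The norm includes a supremum of sums along branches of a tree. This imitates the predual of Rosenthal's stopping time space, which is known to contain every unconditional basic sequence.

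Let $\mathcal U$ be Pe\l czy\'nski's space \cite{Pel}. It has a normalized $1$-unconditional basis such that every normalized unconditional basis is equivalent to one of its subsequences. Let $K$ be the compact set of all sequences $c=(c_n)_{n\ge1}$ with $c_n\in2^{-n}\N_0$ and $\sum c_n|a_n|\le\|a\|_{\mathcal U}$ for all $a$. Rounding down a positive norming functional gives
\begin{equation}\label{eq:U}
\|a\|_{\mathcal U}\asymp\max_n|a_n|+\sup_{c\in K}\sum_nc_n|a_n|.
\end{equation}
Number the non-empty initial segments of members of $K$ by $1,2,\dots$, with shorter segments first. Let $\nu(c,n)$ be the number of $(c_1,\dots,c_n)$. The sets $J_n=\{2\nu(c,n)-1,\,2\nu(c,n):c\in K\}$ are successive finite intervals that cover $\N$.

Put $\theta_j=2^{j(j+1)}$, so that $\theta_{j-1}/\theta_j=4^{-j}$, and put $N_n=\theta_{\max J_n}^2$. Let $g_n\ge0$ be such that $g_n^2$ is binomial with parameters $N_n$ and $\eps_n$, where $\eps_n$ is a power of $1/2$ to be chosen. Put $x_0=1$. For $j\in J_n$, define
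\[x_j=|[g_n\ge\theta_j]|,\qquad q_j(f)=\frac1{x_j\theta_j}\int_0^{x_j}f^*.\]
Then $q_j(f)\le\min\{\|f\|_\infty/\theta_j,\ \|f\|_1/(x_j\theta_j)\}$. As $\eps_n\to0$, the number $x_j$ is asymptotic to a constant multiple of $\eps_n^{\theta_j^2}$, while $q_j(g_n)\to1$ and $\|g_n\|_1\to0$. So we can choose the $\eps_n$ recursively such that
\begin{equation}\label{eq:choice}
\begin{gathered}
x_j\theta_j\le4^{-j}x_{j-1}\theta_{j-1}\quad(j\ge1),\\
1\le q_j(g_n)\le2\quad(j\in J_n),\qquad q_j(g_n)\le2^{-j-n}\quad(j\notin J_n).
\end{gathered}
\end{equation}
For $j>\max J_n$, the last inequality is automatic, because $g_n\le\theta_{j-1}$. Let $X$ be the completion of the dyadic step functions under
\[\|f\|_X=\sup_jq_j(f)+\sup_{c\in K}\sum_nc_n\,q_{2\nu(c,n)}(f).\]
We have $\|f\|_X\le\|f\|_\infty$, and $\|\chi_A\|_X\to0$ as $|A|\to0$. Up to a normalizing factor, which we again ignore, $X$ is a Haar system space.

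\begin{lem}\label{Uin}
We have $\mathcal U\cemb R_\omega^{H_X}$.
\end{lem}

\begin{proof}
For each $n$, choose a group of $N_n$ basis vectors $b_{t,B}$ with $|B|=\eps_n$, using each component of $\T_\omega$ at most once in total. Let $y_n$ be the sum of the $n$th group. The basis is $1$-unconditional in $H_X$, and permutations within groups preserve the norm on the span of the chosen vectors. Averaging within groups therefore gives a contractive projection onto $[y_n]$.

The function $Sy_n$ has the distribution of $g_n$. Let $f=S(\sum a_ny_n)$. By \eqref{eq:choice},
\[|a_n|\le q_j(f)\le2|a_n|+2^{-j}\max_m|a_m|\qquad(j\in J_n).\]
By \eqref{eq:U}, $(y_n)$ is equivalent to the basis of $\mathcal U$.
\end{proof}

\begin{lem}\label{notin}
The space $H_X$ has no complemented subspace isomorphic to $\ell_{3/2}$.
\end{lem}

\begin{proof}
Suppose that it has one. A gliding hump argument gives a block basis $(z_m)$ of the Haar system, functionals $z_m^*$, and a constant $C$ such that $\|z_m\|\le1$, $z_m^*(z_m)=1$, and
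\[\Big\|\sum_{m\in F}z_m\Big\|\le C|F|^{2/3},\qquad\Big\|\sum_{m\in F}\pm z_m^*\Big\|\le C|F|^{1/3}\]
for all finite $F$. If the Haar coefficients of $z_m'$ are dominated in modulus by those of $z_m$, averaging over signs gives
\begin{equation}\label{eq:dual}
\sum_{m\in F}|z_m^*(z_m')|\le C|F|^{1/3}\Big\|\sum_{m\in F}z_m'\Big\|.
\end{equation}

\emph{Step 1: Splitting by the size of the square function.} Let $z=\sum a_Ih_I$ be one of the $z_m$, and put $\lambda(I)=(\sum_{J\supset I}a_J^2)^{1/2}$. Let $z^0$ be the sum of the terms with $\lambda(I)\le\theta_1$. For $\nu\ge1$, let $z^\nu$ be the sum of those with $\theta_{2\nu-1}<\lambda(I)\le\theta_{2\nu+1}$. Then $Sz^\nu\le\theta_{2\nu+1}$.

For $\nu\ge1$, the function $Sz^\nu$ vanishes outside $[Sz>\theta_{2\nu-1}]$. Since $q_{2\nu-1}(Sz)\le1$, this set has measure at most $x_{2\nu-1}$, and $\|Sz^\nu\|_1\le x_{2\nu-1}\theta_{2\nu-1}$. These two bounds give
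\begin{equation}\label{eq:off}
q_j(Sz^\nu)\le2^{-j-\nu}\qquad(\nu\ge1,\ |j-2\nu|\ge2).
\end{equation}

Put $d_m(\nu)=|z_m^*(z_m^\nu)|$, so that $1\le\sum_\nu d_m(\nu)\le C$. For fixed $\nu$, we have $\|\sum_{m\in F}z_m^\nu\|\le\theta_{2\nu+1}|F|^{1/2}$, so \eqref{eq:dual} forces $d_m(\nu)\to0$. After passing to a subsequence, there are finite sets $V_m\subset\N$ with $\sum_{\nu\in V_m}d_m(\nu)\ge3/4$, such that the segments numbered by $V_m$ are all shorter than those numbered by $V_{m+1}$.

\emph{Step 2: Thinning along branches.} Define
\[\phi_m(c)=\sum_{n:\,\nu(c,n)\in V_m}c_n\,q_{2\nu(c,n)}(Sz_m),\qquad c\in K.\]
Then $0\le\phi_m\le1$ and $\sum_{m\in F}\phi_m\le C|F|^{2/3}$, so $\phi_m\to0$ pointwise. Let $\mu_m$ be a measure on $K$ that, for each $\nu\in V_m$, puts mass $d_m(\nu)$ at one point extending the segment $\nu$. We may assume that $\mu_m\to\mu$ weak$^*$.

Fix $N$. The sets $O_m=[\phi_m>1/N]$ are clopen, and $\mu(O_m)\to0$. Choose $m_1<\dots<m_N$ with $\mu(O_{m_i})<1/(4N)$ and $\mu_{m_i}(G_i)<1/4$, where $G_i=\bigcup_{l<i}O_{m_l}$. For $\nu\in V_{m_i}$, the extensions of the segment $\nu$ lie either all inside or all outside $G_i$. Let $V_i'$ consist of those $\nu\in V_{m_i}$ for which they lie outside. With suitable signs, $y_i=\sum_{\nu\in V_i'}\pm z_{m_i}^\nu$ satisfies $z_{m_i}^*(y_i)\ge1/2$.

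Put $y=\sum_iy_i$. Each $\nu$ occurs at most once in this sum. By \eqref{eq:off}, $q_j(Sy)\le3$ for all $j$, and for $c\in K$,
\[\sum_nc_n\,q_{2\nu(c,n)}(Sy)\le1+\sum_{i:\,c\notin G_i}\phi_{m_i}(c)\le3.\]
The last inequality holds because at most one term of the sum over $i$ exceeds $1/N$. Thus $\|y\|\le6$, and \eqref{eq:dual} gives $N/2\le6CN^{1/3}$. This is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Each $R_\alpha^{H_X}$ has an unconditional basis. For $\omega\le\alpha<\omega_1$, Lemma~\ref{Uin} therefore gives
\[R_\alpha^{H_X}\cemb\mathcal U\cemb R_\omega^{H_X}\cemb R_\alpha^{H_X}.\]
By the decomposition method, $R_\alpha^{H_X}\simeq R_\omega^{H_X}$. This space has a complemented copy of $\ell_{3/2}$, so by Lemma~\ref{notin} it is not isomorphic to $H_X$.
\end{proof}

\section{Open problems}

We do not know whether the multiplicative bound in Theorem~\ref{B}(i) is optimal.

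\begin{problem}
Does the conclusion of Theorem~\ref{B}(ii) hold when $X$ has a trivial Boyd index?
\end{problem}

The construction in Section~\ref{sec:hardy} does not provide the Fatou property. Theorem~\ref{D} thus leaves open the following form of \cite[Problem~6]{KMS}.

\begin{problem}
Does the dichotomy hold for $Y=H_X$ whenever $X$ has the Fatou property?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Alspach} D.~E. Alspach, \emph{Tensor products and independent sums of $\mathcal L_p$-spaces, $1<p<\infty$}, Mem. Amer. Math. Soc. \textbf{138} (1999), no.~660.

\bibitem{BRS} J.~Bourgain, H.~P. Rosenthal, and G.~Schechtman, \emph{An ordinal $L^p$-index for Banach spaces, with application to complemented subspaces of $L^p$}, Ann. of Math. (2) \textbf{114} (1981), 193--228.

\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

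\bibitem{DS} F.~Delbaen and W.~Schachermayer, \emph{A general version of the fundamental theorem of asset pricing}, Math. Ann. \textbf{300} (1994), 463--520.

\bibitem{FJ} T.~Figiel and W.~B. Johnson, \emph{A uniformly convex Banach space which contains no $\ell_p$}, Compositio Math. \textbf{29} (1974), 179--190.

\bibitem{Gh} G.~Ghawadrah, \emph{Non-isomorphic complemented subspaces of the reflexive Orlicz function spaces $L^\Phi[0,1]$}, Proc. Amer. Math. Soc. \textbf{144} (2016), 285--299.

\bibitem{HK} F.~L. Hern\'andez and N.~J. Kalton, \emph{Subspaces of rearrangement-invariant spaces}, Canad. J. Math. \textbf{48} (1996), 794--833.

\bibitem{JMST} W.~B. Johnson, B.~Maurey, G.~Schechtman, and L.~Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{19} (1979), no.~217.

\bibitem{JS} W.~B. Johnson and G.~Schechtman, \emph{Sums of independent random variables in rearrangement invariant function spaces}, Ann. Probab. \textbf{17} (1989), 789--808.

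\bibitem{Kalton} N.~J. Kalton, \emph{Lattice structures on Banach spaces}, Mem. Amer. Math. Soc. \textbf{103} (1993), no.~493.

\bibitem{KW} N.~J. Kalton and P.~Wojtaszczyk, \emph{On nonatomic Banach lattices and Hardy spaces}, Proc. Amer. Math. Soc. \textbf{120} (1994), 731--741.

\bibitem{KMS} K.~Konstantos, P.~Motakis, and Th.~Speckhofer, \emph{Bourgain-Rosenthal-Schechtman spaces in rearrangement-invariant and Hardy spaces}, arXiv:2610.13833 (2026).

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II: Function Spaces}, Springer, 1979.

\bibitem{Pel} A.~Pe\l czy\'nski, \emph{Universal bases}, Studia Math. \textbf{32} (1969), 247--268.

\end{thebibliography}

\end{document}
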